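# Individual histories and the onset of crowds in simple games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the minority game, $N$ agents who read one common record of $m$ outcomes form crowds once $N$ exceeds $2^m$. Simulations by de Cara, Pla and Guinea showed that the crowds shrink when each agent reads the record of her own choices. We find the size of this effect, with proofs. If the agents make mistakes and forget their scores at arbitrarily small fixed rates, the onset of crowding moves from $N\approx2^m$ to $N\approx4^m$, up to powers of $m$. Below the new threshold, the variance tends to the coin tossing value $N/4$ at all times. We finally study agents who make mistakes but never forget. Their attendance changes between rounds by no more than order $\sqrt N+N/2^m$, again up to powers of $m$. If their strategies treat the two options symmetrically, there is no crowd for any $N$ polynomial in $2^m$.

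---

The minority game of Challet and Zhang [1] grew out of Arthur's bar problem [2]. An odd number $N$ of agents choose repeatedly between two options, and the smaller group wins. Each agent owns $s$ random strategies, which are tables assigning a choice to each of the $P=2^m$ possible records of the last $m$ outcomes. She gives a point to every table that would have won, and follows the one with most points.

The waste of resources is measured by the mean square deviation $\sigma^2$ of the attendance from $N/2$. Coin tossing gives $\sigma^2=N/4$. In the usual game, $\sigma^2/N$ is governed by $\rho=P/N$ and grows like $1/\rho$ in the crowded regime $\rho\ll1$ [3]. Much of this behavior survives if the common record is drawn at random in each round [4], and the model has been analyzed by replica and generating functional methods [5,6].

Crowds form because the agents share their input. They can be removed by changing the way agents learn, for instance by correcting for one's own impact [5], or by a tuned stochastic rule which reaches $\sigma^2=O(1)$ [7]. De Cara, Pla and Guinea [8] kept the learning rule and changed the input to each agent's own last $m$ choices. Their simulations, with $4\le m\le9$, gave much lower values of $\sigma$ at small $\rho$, and a poor collapse of the data as a function of $\rho$. This individual game was studied further in [9], and other kinds of private information in [10]. We know of no theorem about it, and of no determination of the population size at which its crowds appear.

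We study this question with two small perturbations, mistakes and forgetting. Related ones are familiar in the collective game [11,12]. Agent $i$ has $s\ge2$ tables $a_{ik}:\{\pm1\}^m\to\{\pm1\}$, whose entries are independent fair signs, fixed forever. Her *state* consists of integer scores $U_{ik}(t)$ and the history $h_i(t)=(b_i(t-m),\dots,b_i(t-1))$ of her choices. Round $t$ runs as follows.

1. She picks a table $k$ uniformly among her *leaders*, the tables of highest score. With probability $1-\varepsilon$ she plays $b_i(t)=a_{ik}(h_i(t))$. Otherwise she tosses a fair coin.
2. The winning side is $w(t)=-\operatorname{sgn}A(t)$, where $A(t)=\sum_ib_i(t)$. Each table with $a_{ik}(h_i(t))=w(t)$ gains a point.
3. With probability $\lambda$, independently of the other agents, she resets her scores to zero.

Initially the scores vanish and the histories are independent and uniform. The game of [8] is $\varepsilon=\lambda=0$. We put $\sigma_t^2=\mathbb EA(t)^2/4$, where the average includes the tables. Positive constants $c,C$ depend only on $s$ and $\varepsilon$ and may change from line to line. We take $m$ larger than a constant of the same kind.

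**Theorem 1.** *Let $0<\varepsilon,\lambda<1$. For every $N$ and every $t\ge0$,*

$$
\bigl|2\sigma_t-\sqrt N\bigr|\le\frac{\sqrt N}{m}+\Bigl(\frac m\lambda\Bigr)^{C}\Bigl(1+\frac NP\Bigr).\tag{1}
$$

Fix $\varepsilon$ and $\lambda$, however small, and let $N\approx P^\gamma$ with $0<\gamma<2$. Then $\sigma_t^2/N\to1/4$ as $m\to\infty$, uniformly in time. This covers every fixed value of $\rho$, and also values tending to zero almost as fast as $2^{-m}$. The theorem allows $\lambda$ to be as small as $2^{-o(m)}$ with the same conclusion.

Two lower bounds put this result in perspective. The first shows that the term $N/P$ cannot be removed from (1). The second shows that the two perturbations do not by themselves remove the crowds, since with a common history $\sigma^2$ is still at least of order $N^2/P$.

**Proposition.** *Let $0\le\varepsilon,\lambda<1$ and $\theta=(1-\varepsilon)(1-\lambda)(1-2^{1-s})$.*

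*(i) In the individual game, $2\sigma_1\ge\theta N/P-\sqrt{2N/P}$.*

*(ii) If all agents instead read a common history, drawn uniformly and independently in each round as in [4], then for every $t\ge1$*

$$
\max(\sigma_t,\sigma_{t+1})\ge\frac{2\lambda\theta N/s-\sqrt N}{4\sqrt P}.
$$

*Proof.* Consider an agent at a history $h$. Let $\omega$ be the average output of her tables at $h$, and $g$ the average output of her leaders. Let $g'(w)$ be the latter average after the scores are updated with outcome $w$. If some leader recommends $w$, then $g'=w$, and otherwise $g=-w$. Hence $w(g'-g)\ge0$.

The tables disagree at $h$ with probability $1-2^{1-s}$. If they disagree and all scores are equal, then $g'=w$ and $w(g'-g)\ge2/s$. If the agent meets $h$ again in the next round, her mean choice is

$$
X(w)=(1-\varepsilon)\bigl[(1-\lambda)g'(w)+\lambda\omega\bigr].
$$

(i) Given round $0$, the mean of $A(1)$ is $\sum_i\mathbf 1\{h_i(1)=h_i(0)\}X_i(w(0))$. The indicator equals one when all symbols of $h_i(0)$ equal $b_i(0)$. This has probability $1/P$, independently of the entries read in round $0$. For each of the two fixed values of $w$, the terms are therefore independent, with mean $w\theta/P$ and variance at most $1/P$. The triangle inequality in $L^2$ gives (i).

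(ii) Put $G=(1-\varepsilon)\sum_ig_i$ and $G'=\sum_iX_i(w(t))$, evaluated at the history of round $t$. Agents whose scores have just been reset have equal scores, so

$$
\mathbb E\;w(t)\Bigl[G'-(1-\lambda)G-\lambda(1-\varepsilon)\sum_i\omega_i\Bigr]\ge2\lambda\theta N/s .
$$

Now $\mathbb E|\sum_i\omega_i|\le\sqrt N$, and $\mathbb E|G|\le2\sigma_t$ because $G$ is a conditional mean of $A(t)$. With probability $1/P$ the history repeats, and then $G'$ is a conditional mean of $A(t+1)$. Thus $\mathbb E|G'|\le2\sqrt P\,\sigma_{t+1}$, which gives (ii). ∎

These bounds suggest the mechanism. A common history repeats for everybody at once, so a crowd of size $N$ appears in a fraction $1/P$ of the rounds. Individual histories repeat at different times, so the crowd has size about $N/P$. The difficulty is that at long times every history has been visited, and the outcomes depend on all the tables.

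We separate the agents by prescribing the outcomes. Call an agent *driven* by a word $u$ if she updates her scores using $u$ in place of $w$. Fix all private random choices in advance. If the true outcomes in a window of $T$ rounds form the word $u$, each agent follows exactly her driven path. Hence, for any nonnegative function $F$ of the paths in that window,

$$
\mathbb EF\le\sum_{u\in\{\pm1\}^T}\mathbb EF^u ,\tag{2}
$$

where $F^u$ is evaluated on the driven paths. Given the tables and the states at the start of the window, these paths are independent.

The history of one agent is a walk on the de Bruijn graph, in the random environment given by her tables. We study it by running many copies which reveal the environment as they move, a method taken from work on random directed graphs [13]. Besides the actual rule, we consider the rule in which the agent always picks one *fixed table*, still making mistakes.

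**Lemma.** *Let $\varepsilon>0$. There are $\Lambda\le Cm$, $\delta=e^{-cm^2}$ and $\eta=m^C/\sqrt P$ such that an agent's tables are, with probability at least $1-\delta$,* typical *in the following sense. For every driving word:*

*(a) If $\lambda>0$, the laws of her state after $\lceil m^3/\lambda\rceil$ rounds, from any two initial states, are within $\delta$ in total variation. With a fixed table, the same holds for her history after $m^3$ rounds, for any $\lambda$.*

*(b) If $\lambda=0$, then under either rule and from any initial state,*

$$
\bigl|\mathbb E\bigl[g(U(\Lambda))\,\chi(h(\Lambda))\mid\text{tables}\bigr]\bigr|\le\eta
$$

*for every function $|g|\le1$, and for $\chi=a_j$ or $\chi=a_ja_l$ with $j\ne l$.*

*The same is true if the tables are drawn uniformly among the odd ones, $a(-h)=-a(h)$.*

*Proof.* Put $q=1-\varepsilon/2$. Whatever the past, a given choice has probability at most $q$. Take an integer $B$ with $q^{B/2}\le1/4$, and put $\Lambda=(2B+1)m$.

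Fix the initial state, the rule and the driving word. Suppose that the entries on a set $S$ of at most $Cm^3$ histories are known, and that the others are revealed when first visited. Run one copy of the agent, or two copies simultaneously, with the same tables and independent private randomness. Call a round *stale* if one of these coincidences occurs:

- a current history belongs to $S$;
- a current history was occupied earlier by either copy;
- the two current histories are equal.

Otherwise call the round *fresh*. In a fresh round the choices are independent fair coins, given the past.

Up to round $\Lambda$ there are at most $Q=Cm^3$ possible coincidences per round. Each of them, at a round $t\ge m$, prescribes one choice in each of the preceding $m$ rounds, in terms of earlier choices or of the other copy's simultaneous choice. This remains true for overlapping histories. A coincidence therefore has probability at most $q^m$, given everything before round $t-m$.

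Divide the first $2Bm$ rounds into blocks of length $2m$. Given the earlier blocks, the second half of a block contains a stale round with probability at most $mQq^m\le q^{m/2}$. So, outside an event of probability $P^{-2}$, there are $m$ consecutive fresh rounds before time $2Bm$. A stale round at time $2Bm$ or later then requires a *relapse* no later than that round, meaning a stale round preceded by $m$ fresh ones. A relapse at a given time through a given coincidence has probability at most $1/P$. Consequently

$$
\Pr(\text{round }\Lambda\text{ is stale})\le P^{-2}+\Lambda Q/P\le m^5/P.\tag{3}
$$

Next fix an integer $n_0$ with $2^{n_0}\ge24/\varepsilon$, and let $\ell=m-n_0$. We bound the probability that two copies agree in all the rounds $\Lambda-\ell,\dots,\Lambda-1$. Agreement with all these rounds fresh has probability at most $2^{-\ell}$. Apart from the event of probability $P^{-2}$, any other agreement involves a relapse at some $t<\Lambda$, of one of three kinds.

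- If $t\le\Lambda-m/2$, the copies must still agree in the last $\lfloor m/2\rfloor$ rounds. The total probability is at most $\Lambda Qq^{\lfloor m/2\rfloor}/P$.
- If $t>\Lambda-m/2$ and the two current histories are equal, the probability is at most $q^{\Lambda-t}/P$. The sum over $t$ is at most $2/(\varepsilon P)$.
- For any other coincidence with $t>\Lambda-m/2$, the past prescribes one copy's choice in $m$ fresh rounds. In at least $m/2-n_0$ of them the other copy must agree. The total probability is at most $\Lambda Q\,2^{n_0-m/2}/P$.

The probability of agreement is thus at most $2^{-\ell}+3/(\varepsilon P)\le\frac982^{-\ell}$.

Let $\nu$ be the law of these $\ell$ choices of one copy, given the tables, and put $Z=2^\ell\sum_y\nu(y)^2$. Run $r=2m^2$ pairs in succession, adding all visited histories to $S$. This gives $\mathbb EZ^r\le(9/8)^r$, so that $\Pr(Z>5/4)\le(9/10)^r$. If $Z\le5/4$, the Cauchy–Schwarz inequality puts $\nu$ within $\frac12\sqrt{Z-1}\le1/4$ of the uniform law.

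The first $\Lambda$ rounds depend on the initial scores only through their gaps to the leader, capped at $\Lambda+1$. There are therefore only $e^{O(m)}$ relevant choices of initial state, rule and driving word. By a union bound, $Z\le5/4$ for all of them, except with probability $e^{-cm^2}$.

For such tables, two agents started anywhere can be coupled so that their last $\ell$ choices at time $\Lambda$ agree with probability at least $1/2$. Use common randomness for the next $n_0$ rounds. With probability $\lambda\varepsilon^{n_0}$, these rounds are all coin tosses and end with a reset, and then the two states coincide. Each block of $\Lambda+n_0$ rounds therefore contracts total variation by a factor $1-\lambda\varepsilon^{n_0}/2$. For the history under a fixed table, no reset is needed. This proves (a).

For (b), fix a value $z$ of the score increment and put

$$
Y=\mathbb E\bigl[\mathbf 1\{U(\Lambda)-U(0)=z\}\,\chi(h(\Lambda))\mid\text{tables}\bigr].
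$$

Then $\mathbb EY^r$ is the mean of a product over $r$ copies. Suppose that the final history of some copy is never occupied by another copy, nor earlier by itself. Averaging over the entries at that history then gives zero.

Otherwise, the last round of each copy is stale either when the copies are run in increasing order or when they are run in decreasing order. In one of the two orders, at least $r/2$ last rounds are stale. By (3),

$$
\mathbb EY^r\le2\cdot2^r(m^5/P)^{r/2},\qquad\text{so}\qquad\Pr\bigl(|Y|>4\sqrt{m^5/P}\bigr)\le2^{1-r}.
$$

Take the same union bound, including $\chi$ and $z$. Summing over the $(\Lambda+1)^s$ values of $z$ proves (b).

For odd tables, visiting $h$ also reveals the entries at $-h$, and we count coincidences up to sign. This doubles $Q$. The two current histories cannot be opposite at a time $t>\Lambda-m/2$ on the event of agreement. The rest of the argument is unchanged. ∎

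*Proof of Theorem 1.* Consider early times first. Until an agent repeats a history, her choices are fair coins, independent of the past and of the other agents. Continue her sequence after the first repetition with auxiliary coins. The resulting sequences, including the initial histories, consist of independent fair signs.

Two windows of length $m$ in such a sequence agree with probability $1/P$, even if they overlap. The number $J$ of agents with a repetition by time $t$ is thus binomial, with parameter at most $(t+1)^2/(2P)$. Since $A(t)$ differs from a sum of $N$ fair signs by at most $2J$,

$$
\bigl|2\sigma_t-\sqrt N\bigr|\le2\|J\|_2\le1+2(t+1)^2N/P.\tag{4}
$$

This bound also holds for $\varepsilon=\lambda=0$.

Put $\tau=\lceil m^3/\lambda\rceil$, and let $n$ be the least integer with $q^n\le1/(m^3\tau)$. Then $2^n\le(m/\lambda)^C$. If $n\ge m$, the right side of (1) exceeds $N$ for a suitable $C$, and there is nothing to prove. If $t<\tau+n$, (4) suffices. We therefore assume $n<m$ and $t\ge\tau+n$.

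Let $\zeta$ consist of all the tables and all the *reduced states* at time $t-n$. A reduced state is a history together with the score gaps capped at $n+1$. It takes at most $P(m+2)^s$ values. The configuration $\zeta$ determines the law of the choices up to round $t$. With $\Psi(\zeta)=\mathbb E[A(t)^2\mid\zeta]$, we have $2\sigma_t=\|\sqrt\Psi\|_2$.

We first compare the law of $\zeta$ with product measures. A *reference agent* has random tables, starts at time $t-n-\tau$ from a uniform history and zero scores, and is driven for $\tau$ rounds by a word $u$. By the Lemma, a driven agent with typical tables, started anywhere, reaches each reduced state with probability at most $\delta$ more than the reference agent with the same tables. For atypical tables, replace $\delta$ by $1$.

Multiply this upper bound by the law of the tables. We obtain a measure on the tables and reduced state of one agent, of mass at most $1+2\delta P(m+2)^s\le1+P^{-2}$. It does not depend on the true states at time $t-n-\tau$. Let $\Pi_u$ be its normalization. By (2),

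$$
\operatorname{Law}(\zeta)\le e^{N/P^2}\sum_{u\in\{\pm1\}^\tau}\Pi_u^{\otimes N}.\tag{5}
$$

Under $\Pi_u$, an agent is a reference agent with probability at least $1-P^{-2}$. It remains to show that $\Psi$ is so concentrated under $\Pi_u^{\otimes N}$ that the sum over $u$ does no harm.

Call an agent *regular* if she is a reference agent and the block of her last $m-n$ choices before time $t-n$ occurs at no earlier position of her record. The record includes the initial history. Comparing with a coin sequence as above, she fails to be regular with probability at most

$$
p=P^{-2}+\frac{\tau^2}P+\frac{(\tau+n)2^n}P\le\frac{(m/\lambda)^C}P .
$$

Let $D_i$ be the set of histories which begin with that block. The history of agent $i$ in round $t$ belongs to $D_i$. If she is regular, no earlier history of hers can belong to $D_i$, whatever happens after time $t-n$. Indeed, its first $m-n$ symbols lie at an earlier position of the record.

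Condition on the records, on which agents are regular, on the reduced states, and on all table entries except those of the regular agents on their sets $D_i$. The remaining entries form a vector $\mathbf a$ of independent fair signs. They have no influence on the game before the choices of round $t$ are read.

Let $\Phi$ be the vector of zeros and ones which marks the entries of $\mathbf a$ actually played in round $t$. Put $\Gamma=\mathbb E\,\Phi\Phi^{\mathsf T}$, averaging over the continuation of the game from time $t-n$. This matrix does not depend on $\mathbf a$. If there are $N'$ regular agents, the second moment of their total choice, given $\mathbf a$, is

$$
\varepsilon N'+\mathbf a^{\mathsf T}\Gamma\mathbf a,\qquad\text{where}\quad\operatorname{tr}\Gamma=(1-\varepsilon)N'.
$$

Playing a given entry requires $n$ given choices in the preceding rounds, which have probability at most $q^n$. Since $\Phi$ has at most $N$ nonzero components, any vector $v$ satisfies

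$$
\mathbb E(\Phi\cdot v)^2\le N\sum_ev_e^2\Pr(\Phi_e=1)\le Nq^n|v|^2 .
$$

Thus $\|\Gamma\|\le Nq^n$.

We use the following consequence of the Hanson–Wright inequality [14, Theorem 2.1]. For a fixed matrix $K$ and a vector $\mathbf a$ of independent fair signs,

$$
\Pr\bigl(\bigl|\,|K\mathbf a|-\|K\|_{\rm HS}\bigr|>y\bigr)\le2\exp(-c_0y^2/\|K\|^2),
$$

where $c_0>0$ is an absolute constant. Take $K=\Gamma^{1/2}$. The irregular agents contribute at most $N-N'$ to $|A(t)|$. Since $\mathbb Ee^{N-N'}\le e^{2Np}$, their number exceeds $2Np+x$ with probability at most $e^{-x}$. Hence, under $\Pi_u^{\otimes N}$,

$$
\bigl|\sqrt\Psi-\sqrt N\bigr|\le C\sqrt{Nq^nx}+4Np+2x
$$

except with probability $3e^{-x}$.

Set $x=\tau+N/P^2+y$. By (5), the same inequality holds in the true game except with probability $3e^{-y}$. Integration over $y$ gives

$$
\bigl\|\sqrt\Psi-\sqrt N\bigr\|_2\le C\bigl(\sqrt{Nq^n\tau}+N/P+Np+\tau\bigr).
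$$

Since $q^n\tau\le m^{-3}$, this proves (1). ∎

We now turn to agents who never forget, and so keep the scoring rule of [8] exactly. Their states need not mix. A different mechanism takes over: mistakes enter an agent's own history and make her scores diffuse apart, so that few agents are close to changing tables. We write $\langle F\rangle=\limsup_{T\to\infty}T^{-1}\sum_{t<T}\mathbb EF(t)$.

**Theorem 2.** *Let $\lambda=0$ and $0<\varepsilon<1$. For every $N$ and arbitrary initial states,*

$$
\bigl\langle|A(t+1)-A(t)|\bigr\rangle\le m^C\bigl(\sqrt N+N/P\bigr).\tag{6}
$$

*If the tables are drawn uniformly among the odd ones, then*

$$
\bigl\langle|A(t)|\bigr\rangle\le m^C\sqrt N+Ne^{-cm^2}.\tag{7}
$$

The number of winners is $(N-|A|)/2$, so (7) bounds the collective loss itself. Mistakes alone cost order $\sqrt N$. Thus (7) is optimal up to a power of $m$ whenever $N$ is polynomial in $P$. An odd table is simply an arbitrary rule for staying or switching, based on the agent's last $m-1$ moves of staying or switching.

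*Proof.* Put $\tau=m^3$, and consider a driven agent with typical tables. Let $\mathcal F_t$ contain her tables and her past up to the start of round $t$. Let $\pi_k$ be the stationary law of her history under the fixed table $k$, which is unique because $\varepsilon>0$. Part (b) of the Lemma gives $|\pi_k(a_j)|\le\eta$. For odd tables, $\pi_k$ is invariant under $h\to-h$, so $\pi_k(a_j)=0$.

Let $I_t=1$ if two of her scores differ by at most $\tau$ at time $t$, and $I_t=0$ otherwise. If $I_{t-\tau}=0$, her leader is fixed through round $t$. The two parts of the Lemma then give, in all cases,

$$
\bigl|\mathbb E[a_j(h(t))\mid\mathcal F_{t-\tau}]\bigr|\le\beta+\eta I_{t-\tau},\tag{8}
$$

where $\beta=\eta$ for general tables and $\beta=2\delta$ for odd tables.

We first bound $n_T=\sum_{t<T}\mathbb EI_t$ by a discrete form of Tanaka's formula. For a pair of tables, let $x_t=U_j(t)-U_l(t)$. Its increment is $\xi_t=u(t)(a_j-a_l)(h(t))/2$. The variables $\xi_t-\mathbb E[\xi_t\mid\mathcal F_{t-\tau}]$ have second moment at most one, and they are orthogonal at distance $\tau$ or more. By (8),

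$$
\mathbb E|x_{T+\tau}-x_\tau|\le\sqrt{2\tau T}+\beta T+\eta n_T.\tag{9}
$$

Define, on the integers,

$$
\varphi(x)=e^{-|x|/\tau},\qquad f(x)=\sum_y\varphi(y)|x-y|,\qquad f'(x)=\sum_y\varphi(y)\operatorname{sgn}(x-y).
$$

Then

$$
f(x_{t+1})-f(x_t)=f'(x_t)\xi_t+\varphi(x_t)|\xi_t| .
$$

The function $f$ is $3\tau$-Lipschitz and $|f'|\le3\tau$. Moreover,

$$
\varphi(x_t)\ge\varphi(x_{t-\tau})/e,\qquad|f'(x_t)-f'(x_{t-\tau})|\le6\tau\varphi(x_{t-\tau}).
$$

Apply part (b), from time $t-\Lambda$, to $|\xi_t|=(1-a_ja_l)/2$ and to $[f'(x_t)-f'(x_{t-\tau})]\xi_t$. Apply (8) to $f'(x_{t-\tau})\xi_t$. Since $\tau\eta\to0$, we obtain

$$
\mathbb E[f(x_{t+1})-f(x_t)\mid\mathcal F_{t-\tau}]\ge\tfrac17\varphi(x_{t-\tau})-3\tau(\beta+\eta I_{t-\tau}).
$$

Sum over $\tau\le t<T+\tau$ and over all pairs of tables. Use (9) and the bound $I_t\le e\sum_{\rm pairs}\varphi(x_t)$. The result is $n_T\le C\tau(\sqrt{\tau T}+\beta T+\eta n_T)$. The last term can be absorbed on the left, so

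$$
n_T\le H:=m^C(\sqrt T+\beta T)
$$

for every initial state and every driving word.

Khas'minskii's argument turns this into an exponential moment. If $L=\sum_{t<T}I_t$, the Markov property gives $\mathbb E\binom Lr\le H^r$ for every $r$. Hence $\mathbb E(1+1/(2H))^L\le2$, and so $\mathbb Ee^{L/(3H)}\le2$.

Return to the true game, and let $R(t)$ be the number of typical agents with $I_t=1$. By (2), in any window of $T$ rounds,

$$
\mathbb E\exp\Bigl(\frac1{3H}\sum_tR(t)\Bigr)\le2^{T+N}.
$$

Take $T=N$ and apply Jensen's inequality to consecutive windows. This gives

$$
\langle R\rangle\le m^C(\sqrt N+\beta N).\tag{10}
$$

Finally, for each typical agent put $\mu_i(t)=(1-\varepsilon)\pi_{ik}(a_{ik})$, where $k$ is her leader of lowest index at time $t$. Let $M(t)=\sum_i\mu_i(t)$, summed over the typical agents.

Condition on the tables and on the states at time $t-\tau$. Under each of the $2^\tau$ driving words, the choices in round $t$ are independent. By the Lemma, the mean choice of a typical agent is within $2\delta+(s+1)\eta I_{i,t-\tau}$ of $\mu_i(t-\tau)$. By Hoeffding's inequality, the largest deviation of the total choice from its mean, over all these words, has expectation at most $2\sqrt{N\tau}$. The expected number of atypical agents is at most $N\delta$. Therefore

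$$
\mathbb E|A(t)-M(t-\tau)|\le2\sqrt{N\tau}+(s+1)\eta\,\mathbb ER(t-\tau)+3N\delta.\tag{11}
$$

For odd tables, $M=0$ and $\beta=2\delta$, so (10) and (11) give (7). For general tables, only agents with $I_t=1$ can change leader in the next round, so $|M(t+1)-M(t)|\le2\eta R(t)$. Since $\eta\beta\le m^C/P$, (10) and (11) give (6). ∎

For general tables, Theorem 2 leaves room for only one kind of crowd, a majority which stays on the same side for a long time. If the winning side changes within the next $L$ rounds, $|A(t)|$ is at most the sum of the next $L$ absolute increments. Such rounds contribute at most $Lm^C(\sqrt N+N/P)$ to $\langle|A|\rangle$. In particular, the rapidly alternating crowds of the usual game, of size $N/\sqrt P$, cannot occur. We have not excluded a slowly varying majority in this case.

In conclusion, we have turned the advantage of individual histories, observed numerically in [8], into a quantitative law. With mistakes and forgetting, the crowd contribution to $\sigma^2$ falls from at least order $N^2/2^m$ for a common random history to at most order $N^2/4^m$, up to powers of $m$. The onset of crowding is therefore not governed by $2^m/N$. The new exponent is optimal for a bound valid at all times, although we have proved the matching lower bound only at $t=1$. Without forgetting, the bound $N/2^m$ survives for the changes of attendance between rounds, and symmetric strategies remove the crowds for all polynomial population sizes. Our results at long times require $\varepsilon>0$. For the strictly error-free game we obtain only (4) and part (i) of the Proposition. Its stationary state, including the value $\sigma^2\approx N/5$ reported in [8] for $s=3$ and large $\rho$, remains open.

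---

[1] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

[2] W. B. Arthur, Am. Econ. Rev. **84**, 406 (1994).

[3] R. Savit, R. Manuca and R. Riolo, Phys. Rev. Lett. **82**, 2203 (1999).

[4] A. Cavagna, Phys. Rev. E **59**, R3783 (1999). For the differences between real and random histories, and the description by de Bruijn graphs, see D. Challet and M. Marsili, arXiv:cond-mat/0004196.

[5] D. Challet, M. Marsili and R. Zecchina, Phys. Rev. Lett. **84**, 1824 (2000).

[6] J. A. F. Heimel and A. C. C. Coolen, Phys. Rev. E **63**, 056121 (2001); A. C. C. Coolen, arXiv:cond-mat/0410335.

[7] G. Reents, R. Metzler and W. Kinzel, arXiv:cond-mat/0007351.

[8] M. A. R. de Cara, O. Pla and F. Guinea, *Learning, competition and cooperation in simple games*, arXiv:cond-mat/9904187.

[9] M. A. R. de Cara and F. Guinea, arXiv:cond-mat/0306274.

[10] J. Berg, M. Marsili, A. Rustichini and R. Zecchina, Quant. Finance **1**, 203 (2001); Y. Li and R. Savit, Physica A **335**, 217 (2004).

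[11] A. Cavagna, J. P. Garrahan, I. Giardina and D. Sherrington, Phys. Rev. Lett. **83**, 4429 (1999).

[12] D. Challet, A. De Martino, M. Marsili and I. Pérez Castillo, arXiv:cond-mat/0407595.

[13] C. Bordenave, P. Caputo and J. Salez, arXiv:1508.06600; P. Caputo and M. Quattropani, arXiv:1909.05752 and arXiv:1911.07025.

[14] M. Rudelson and R. Vershynin, *Hanson–Wright inequality and sub-gaussian concentration*, arXiv:1306.2872.
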